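\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Risk}{\mathrm{Risk}}
\newcommand{\pmin}{\pi_{\min}}

\title{\textbf{The Probability of Exact Recovery in Joint Community Detection and Group Synchronization}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In joint community detection and group synchronization, each of $n$ nodes has a hidden community and a hidden group element. Edges appear with probability $p$ inside a community, where they report the relative group element, and with probability $q$ across communities, where they report uniform noise. For two equal communities, a fixed group of order $M$, and $(p,q)=(a,b)\log n/n$, Fan and Zhao showed that maximum likelihood recovers the communities when $\frac{a+b}{2}-\sqrt{ab/M}>1$ and fails under the reverse inequality. They asked whether an efficient algorithm reaches this threshold.

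We treat all sequences $p,q\in[0,1]$, all nontrivial finite or compact groups, and any fixed number of communities. When community labels are independent with arbitrary fixed proportions, the best possible probability of exact recovery is
$$e^{-\Lambda}+o(1),$$
where $\Lambda/n$ is the Bayes error of an explicit test on one node. An algorithm attains this probability in almost linear time, using the group only through products, inverses and equality tests. In this model, and also with exactly equal community sizes, exact recovery is possible if and only if $\Lambda\to0$. We give a necessary and sufficient condition for recovering the group elements as well.
\end{abstract}

\section{Introduction}

Some data sets must be clustered and aligned at the same time. In cryo-electron microscopy, for instance, images are grouped by viewing direction, and the relative rotation of two images is meaningful only within a group. Fan, Khoo and Zhao~\cite{FKZ1} modelled this by a stochastic block model (SBM) whose edges carry group elements, exact inside communities and uniformly random across them.

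Fan and Zhao~\cite{FZ} studied the maximum likelihood estimator in this model, for two communities of equal size, a fixed finite group of order $M$, and $p=a\log n/n$, $q=b\log n/n$ with $a,b$ constant. They found the threshold
\begin{equation}\label{eq:FZ}
\frac{a+b}{2}-\sqrt{\frac{ab}{M}}=1
\end{equation}
for the communities, and the additional threshold $a=2$ for the group elements. They observed that the known efficient methods stop well short of these limits. They left open the existence of an optimal efficient algorithm, the case of infinite groups, and the case of several communities of different sizes. This leads to two questions.
\begin{enumerate}
\item \emph{For which $p$, $q$ and groups is exact recovery possible, if no scaling is assumed?}
\item \emph{Can it be done efficiently whenever it can be done at all?}
\end{enumerate}

\subsection{Our contribution}
We answer both questions in terms of one number $\Lambda$, defined in \eqref{eq:Lambda}.
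\begin{itemize}
\item[(i)] With independent community labels, the optimal probability of recovering the communities is $e^{-\Lambda}+o(1)$. With independent labels or with exactly equal sizes, recovery is possible if and only if $\Lambda\to0$.
\item[(ii)] The group elements can be recovered if and only if $\Lambda\to0$ and every community is connected with high probability.
\item[(iii)] One algorithm achieves all of this in time $n^{1+o(1)}$ plus the time needed to read the input.
\end{itemize}
The group may grow with $n$ or be infinite, $p$ and $q$ may have different orders, and the lower bounds hold for every estimator. The results also decide what happens on the curve \eqref{eq:FZ} itself, and they settle the conjecture of~\cite{FZ} about $M\to\infty$.

\subsection{Organization}
Section~\ref{sec:prelim} defines the model and $\Lambda$. Section~\ref{sec:main} states the results and Section~\ref{sec:disc} discusses them. Section~\ref{sec:tools} develops the tools for the proofs in Sections~\ref{sec:upper}--\ref{sec:group}. The appendices treat giant components and the evaluation of $\Lambda$.

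\subsection{Related works}
For the SBM with two equal communities, the exact recovery threshold is due to Abbe, Bandeira and Hall~\cite{ABH} and to Mossel, Neeman and Sly~\cite{MNS}. The latter paper gives a necessary and sufficient condition for all $p,q$ in terms of a test on one node, and it is the model for our statement. Abbe and Sandon~\cite{AS} treated the general SBM through the Chernoff--Hellinger divergence, and Zhou and Li~\cite{ZL} sharpened the associated error bounds. Yun and Proutiere~\cite{YP} treated labelled SBMs. For fixed $M$ our model is a labelled SBM, but its labels of probability zero violate their assumption of bounded likelihood ratios.

Efficient methods for the joint problem include semidefinite programming~\cite{FKZ1}, spectral methods~\cite{FKZ2,WZ} and a generalized power method~\cite{CCS}. Synchronization by checking cycles of fixed length is studied in~\cite{LS,LSL}.

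We borrow several ideas. Counting long paths comes from work on weak recovery in the SBM~\cite{Mas,MNS2}. Splitting the edges between stages is used in~\cite{AS}, and holding nodes out in~\cite{MNS,GMZZ}. Consistency of cycles through the giant component of a community is central to~\cite{FZ}.

\subsection{Notations}
The node set is $V=[n]$, the edge set is $\mathcal E$, and $S_k$ is the $k$-th community. We always write $a=np/\log n$ and $b=nq/\log n$; these need not be constant. ``With high probability'' is abbreviated w.h.p. Unless stated otherwise, the constants $c,C$ and those in $O(\cdot)$ depend only on the number and proportions of the communities. We use $1/\infty=0$ and $0^0=\infty^0=1$.

\section{Preliminary}\label{sec:prelim}

\subsection{The model}
Fix $K\ge2$ and positive $\pi_1,\dots,\pi_K$ with sum $1$, and let $\pmin=\min_k\pi_k$. Let $\G$ be a compact metrizable group with identity $I$ and order $M\in\{2,3,\dots,\infty\}$. ``Uniform'' refers to Haar measure. The group and $p,q\in[0,1]$ may depend on $n$ in any way.

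In the \emph{independent model}, the community labels $\kappa_i$ are independent with law $\pi$. In the \emph{balanced model}, $\pi_k=1/K$ and $\kappa$ is uniform among labellings with $|S_k|=n/K$ for all $k$. The setting of~\cite{FZ} is the balanced model with $K=2$.

The elements $g_i\in\G$ are independent and uniform. Each pair $ij$ is independently an edge, with probability $p$ if $\kappa_i=\kappa_j$ and $q$ otherwise. An edge carries $g_{ij}=g_ig_j^{-1}$ in the first case and an independent uniform element in the second, and $g_{ji}=g_{ij}^{-1}$. The \emph{network} is the graph together with these elements.

\subsection{Evaluation measurement}
As in~\cite{FZ}, an estimate $\hat\kappa$ \emph{recovers the communities} if it equals $\kappa$ up to a permutation of $[K]$. An estimate $\hat g$ \emph{recovers the group elements} if $\hat g_i=g_ih_{\kappa_i}$ for all $i$, for some $h_1,\dots,h_K\in\G$. Let $\Opt$ be the largest probability with which any estimator recovers the communities.

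Algorithms are given $p,q,\pi$ and $M$. Real arithmetic, group products, inverses and equality tests have unit cost.

\subsection{The one-node test}
Suppose that the communities of all nodes but $v$ are known. The elements $g_u$ can then be synchronized on the giant component of each community. A neighbour $u$ in such a component \emph{proposes} the value $g_{vu}g_u$ for $g_v$, and these proposals can be compared. Other neighbours can only be counted. The following test idealizes this situation.

Put $\alpha_j=n\pi_jp$ and $\beta_j=n\pi_jq$. Let $\theta_j$ be the largest root of $\theta=1-e^{-\alpha_j\theta}$, and let $s_j=n\pi_j\theta_j$ and $s_j'=n\pi_j(1-\theta_j)$. Under hypothesis $k$, draw independent variables
$$x_j\sim\mathrm{Poisson}(s_jr_j),\qquad y_j\sim\mathrm{Poisson}(s_j'r_j)\qquad(j\in[K]),$$
where $r_k=p$ and $r_j=q$ for $j\ne k$. Community $j$ makes $x_j$ proposals. They equal one common uniform element if $j=k$, and are independent and uniform otherwise. Let $f_j=1$ if they all agree and $f_j=0$ if not.

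The \emph{observation} $z=(x_j,y_j,f_j)_{j\in[K]}$ is a sufficient statistic. Write $n_j=x_j+y_j$ and $|z|=\sum_jn_j$, and put $\chi(i,1)=M^{-i}$, $\chi(i,0)=1-M^{-i}$. The law of $z$ under hypothesis $k$ is $Q_k(z)=w_k(z)\nu_s(z)$, where
$$
w_k(z)=e^{-\alpha_k-\sum_{j\ne k}\beta_j}\,p^{n_k}q^{|z|-n_k}f_k\prod_{j\ne k}\chi\big((x_j-1)_+,f_j\big),\qquad
\nu_s(z)=\prod_j\frac{s_j^{x_j}(s_j')^{y_j}}{x_j!\,y_j!}.
$$
The Bayes rule $\varphi(z)$ maximizes $\pi_kw_k(z)$, with ties broken by an independent uniform ordering of $[K]$. With $\err(z)=\sum_k\pi_kw_k(z)-\max_k\pi_kw_k(z)$, define
\begin{equation}\label{eq:Lambda}
P_e=\sum_z\err(z)\,\nu_s(z),\qquad \Lambda=nP_e .
\end{equation}
Thus $P_e$ is the error probability of $\varphi$.

\section{Main results}\label{sec:main}

\subsection{Exact recovery of communities}

\begin{theorem}[Upper bound]\label{thm:upper}
There is a randomized algorithm, with expected running time $O(|\mathcal E|)+n^{1+o(1)}$, that recovers the communities with probability at least $e^{-\Lambda}-o(1)$ in both models.
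\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
In the independent model, $\Opt\le e^{-\Lambda}+o(1)$. In the balanced model, $\Opt\le\E[(1+XY)^{-1}]+o(1)$, where $X$ and $Y$ are independent Poisson variables with mean $\Lambda/K^2$.
\end{theorem}

Together these give the following.

\begin{corollary}\label{cor}
In the independent model, $\Opt=e^{-\Lambda}+o(1)$. In both models, $\Opt\to1$ if and only if $\Lambda\to0$, and $\Opt\to0$ if and only if $\Lambda\to\infty$.
\end{corollary}

\paragraph{Phase transition}
The next result, proved in Appendix~\ref{app:eval}, makes the criterion explicit.

\begin{proposition}\label{prop}
\begin{enumerate}
\item[(i)] Let $\pi_k=1/K$, $\alpha=np/K$, $\beta=nq/K$ and $\theta=\theta_1$. For all $p,q,M$,
$$\log\Lambda=\log n-\alpha-\beta+2\sqrt{\alpha\beta}\Big(1-\theta+\frac{\theta}{\sqrt M}\Big)+O\big(\log(2+\alpha+\beta)\big).$$
\item[(ii)] Let $a,b>0$ be constant and $M\to M_*\in[2,\infty]$. Then $\Lambda=n^{1-\mathcal I+o(1)}$, where
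$$\mathcal I=\min_{k\ne l}\sup_{0<t<1}\Big\{t(\pi_ka+\pi_lb)+(1-t)(\pi_la+\pi_kb)-\pi_ka^t\big(\tfrac b{M_*}\big)^{1-t}-\pi_la^{1-t}\big(\tfrac b{M_*}\big)^t\Big\}.$$
\item[(iii)] Let $\pi_k=1/K$, and let $a,b$ stay in a compact subset of $(0,\infty)$. Up to bounded factors,
$$\Lambda\asymp\frac{n^{1-(a+b-2\sqrt{ab/M})/K}}{1+|\log(aM/b)|\sqrt{\log n}}\quad(M\text{ fixed and finite}),\qquad
\Lambda\asymp n^{1-(a+b)/K}\log^2n\quad(M=\infty).$$
\end{enumerate}
\end{proposition}

Take two equal communities. Part (iii) gives back \eqref{eq:FZ}, and the proposition has three further consequences.

\emph{On the threshold.} For constants $a,b>0$ satisfying \eqref{eq:FZ}, recovery is possible, except at the single point $a=\frac2{M-1}$, $b=\frac{2M}{M-1}$, where $b=Ma$. There $\Lambda\to M/2$, so $\Opt\to e^{-M/2}$ in the independent model.

\emph{Large groups.} As $M\to\infty$ the threshold becomes $(a+b)/2=1$. This was conjectured in~\cite{FZ}, where it is interpreted as connectivity of the network. That interpretation fails at second order. For $M=\infty$ and $a,b\asymp1$, recovery is possible exactly when $\alpha+\beta-\log n-2\log\log n\to\infty$, whereas connectivity needs only $\alpha+\beta-\log n\to\infty$.

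\emph{Sparse communities.} For constant $\alpha$ the threshold is
$$\beta=\log n+2\sqrt{\alpha\log n}\,\big(1-\theta+\theta/\sqrt M\big)+O(\log\log n).$$
So the group starts to help when the communities acquire giant components, at $\alpha=1$.

\paragraph{Proof strategy}
We multiply group elements along all paths of length about $2\log n/\log\log n$ from a few roots, which gives a rough estimate. A local check turns it into a labelling that omits a few nodes but contains no error. We do this with a small block of nodes held out, and then apply $\varphi$ to the block. The nodes on which $\varphi$ errs are asymptotically Poisson in number, which yields both theorems.

\subsection{Exact recovery of group elements}

\begin{theorem}\label{thm:group}
In both models, some estimator recovers the group elements w.h.p.\ if and only if
\begin{equation}\label{eq:group}
\Lambda\to0\qquad\text{and}\qquad n\pmin p-\log n\to\infty .
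\end{equation}
Under \eqref{eq:group}, the communities and the group elements can be recovered together w.h.p.\ in expected time $O(|\mathcal E|)+n^{1+o(1)}$.
\end{theorem}

\section{Discussions}\label{sec:disc}

\subsection{Existing approaches and the performance gap}
For two equal communities and the group $\mathrm{SO}(2)$, the guarantees of~\cite{FKZ1,CCS} require $a-\sqrt{2b}\log(ea/\sqrt{2b})>2$, as summarized in~\cite{FZ}. For any infinite group, Theorem~\ref{thm:group} requires only $a>2$, whatever the value of $b$. The gap observed in~\cite{FZ} is therefore not a computational barrier. Long cycles are indeed needed in a graph this sparse, but only $n^{1+o(1)}$ paths of the relevant length start at a given node.

\subsection{Future works}
Our algorithm is asymptotic, and we have not optimized its logarithmic factors. It relies on exact measurements inside communities, so noise is not covered, and neither is growing $K$. In the balanced model we do not identify the limit of $\Opt$ when $\Lambda$ tends to a positive constant. For prescribed unequal sizes the proof of Theorem~\ref{thm:upper} applies unchanged, but we prove no matching lower bound.

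\section{Proof Preliminaries}\label{sec:tools}

\subsection{Reductions}
Appendix~\ref{app:eval} shows that, for all parameters,
\begin{equation}\label{eq:range}
\pmin n^{-(a+b)}\le P_e\le Cn^{-\pmin(a+b)/10}.
\end{equation}
Put $C_0=20/\pmin$. Then $\Lambda\to\infty$ if $a+b\le1/2$, and $\Lambda=O(1/n)$ if $a+b\ge C_0$. Deleting edges independently at a common rate scales $p$ and $q$ down by a common factor. Hence scaling them up cannot make recovery harder. Also, $\Lambda$ is continuous in $(p,q)$.

Passing to subsequences, we may therefore assume
\begin{equation}\label{eq:A}
1/2\le a+b\le C_0,\qquad\Lambda=O(1).
\end{equation}
Indeed, Theorem~\ref{thm:upper} is trivial if $\Lambda\to\infty$, and if $a+b>C_0$ the algorithm first deletes edges to reach $a+b=C_0$. Theorem~\ref{thm:lower} is trivial if $\Lambda\to0$. If $\Lambda\to\infty$, we scale $(p,q)$ up until $\Lambda$ equals a given constant, apply the theorem there, and let the constant grow. (If $p=q=0$, any direction of scaling will do.) Under \eqref{eq:A}, $n^{-\omega(1)}=o(P_e)$.

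Call $\kappa$ \emph{regular} if $\big||S_k|-n\pi_k\big|\le n^{2/3}$ for all $k$; this holds w.h.p. In this section and the next we condition on $g$ and on a regular $\kappa$. Set
$$\varepsilon=(\log\log n)^{-1/2},\qquad\delta=\log^{-7}n,\qquad\zeta=\log^{-50}n.$$

\subsection{Stability of the test}
For any nonnegative vector $\tilde s=(\tilde s_j,\tilde s_j')_j$, let $\Risk(\tilde s)=\sum_z\err(z)\nu_{\tilde s}(z)$.

\begin{lemma}\label{lem:stable}
If $a+b=O(1)$ and $\|\tilde s-s\|_\infty=O(n/\log^2n)$, then $\Risk(\tilde s)=(1+o(1))P_e$.
\end{lemma}
\begin{proof}
Let $s^\pm=(s\pm Cn/\log^2n)_+$ coordinatewise, with $C$ so large that $s^-\le\tilde s\le s^+$. As $\Risk$ is increasing, it suffices to show that $\Risk(s^+)\le(1+o(1))\Risk(s^-)$.

The measure $w_k\nu_{s^\pm}$ is $e^{O(1/\log n)}$ times the law of $z$ under hypothesis $k$ in the test with sizes $s^\pm$. So $\Risk(s^\pm)$ is $1+o(1)$ times the Bayes error of that test. The test with sizes $s^-$, including its proposals, is obtained from the test with sizes $s^+$ by deleting neighbours at random. Its Bayes error is therefore at least as large.
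\end{proof}

\subsection{Witnesses and frames}
Consider the network induced on a set $V'$. Let $n_j(u)$ be the number of neighbours of $u$ in $S_j\cap V'$. Let $\bar n_j(u)$ be the largest number of these neighbours $u'$ that make the same proposal $g_{uu'}g_{u'}$. We define a statistic $T_k(u)$, which witnesses that $u\in S_k$, and a threshold $\tau$, in three regimes:
$$
\begin{array}{lll}
\text{I. } a,b\ge\varepsilon: & T_k=\min_{l\ne k}(n_l-\bar n_l), & \tau=\pmin\varepsilon\log n/100;\\[2pt]
\text{II. } b<\varepsilon: & T_k=n_k, & \tau=\pmin\log n/100;\\[2pt]
\text{III. } a<\varepsilon: & T_k=\min_{l\ne k}n_l, & \tau=\pmin\log n/100.
\end{array}
$$
Adding or deleting one neighbour changes $T_k$ by at most $1$. So does changing the community and proposal of one neighbour. Put
$$W_i(V')=\{u\in V':T_{\kappa_u}(u)<i\tau\}.$$

A \emph{frame} is a set $D$ with $|V\setminus D|\le\zeta n$. The \emph{core} $C_j(D)$ is the largest component of the graph on $S_j\cap D$, with ties broken by the smallest node. For $v\notin D$, define the observation $Z_v(D)=(x_j,y_j,f_j)_j$ as follows. The number $x_j$ counts the neighbours of $v$ in $C_j(D)$, and $y_j$ counts its other neighbours in $S_j\cap D$. We set $f_j=1$ if the neighbours in $C_j(D)$ all make the same proposal.

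\begin{lemma}\label{lem:good}
Let $V'$ be a fixed frame. With probability $1-n^{-\omega(1)}$, the network on $V'$ is \emph{good}, meaning that:
\begin{enumerate}
\item[(a)] $T_l(u)<\tau$ for all $u\in V'$ and $l\ne\kappa_u$;
\item[(b)] $|W_6(V')|\le\zeta n/2$;
\item[(c)] for every frame $D\subseteq V'$ and every $j$, $|C_j(D)|=s_j+O(\delta n)$, and all other components of the graph on $S_j\cap D$ have size $O(\delta n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) In regime I, $T_l(u)=0$, since all proposals from the community of $u$ equal $g_u$. In regimes II and III, $T_l(u)$ is at most a binomial variable with mean at most $\varepsilon\log n$. This reaches $\tau$ with probability at most $(e\varepsilon\log n/\tau)^\tau=n^{-\omega(1)}$.

(b) We first show that $\Pp(u\in W_6)\le Ce^{-c\tau}$. In regimes II and III, the counts that define $T_{\kappa_u}(u)$ have mean at least $30\tau$, and the Chernoff bound applies. In regime I, each $n_l(u)$ with $l\ne\kappa_u$ has mean at least $90\tau$. Group these neighbours into disjoint pairs. Each pair disagrees independently with probability at least $1/2$, and $n_l-\bar n_l$ is at least the number of disagreeing pairs. Two Chernoff bounds give the claim.

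Finner's inequality~\cite{Fin} says that $\Pp(\bigcap_iA_i)\le\prod_i\Pp(A_i)^{1/2}$ if the events $A_i$ are determined by independent variables, each of which is read by at most two events. Each pair of nodes is read by two of the events $\{u\in W_6\}$. So, with $t=\lceil\zeta n/2\rceil$,
$$\Pp(|W_6|\ge t)\le(en/t)^t(Ce^{-c\tau})^{t/2}\le e^{-t}.$$

Part (c) is proved in Appendix~\ref{app:giant}.
\end{proof}

In a good network, $|C_j(D)\triangle C_j(V')|=O(\delta n)$ for every frame $D\subseteq V'$. Indeed, either $C_j(D)\subseteq C_j(V')$, or $C_j(D)$ lies in a smaller component and both cores have size $O(\delta n)$.

\subsection{One node}
Call a set $E$ of observations \emph{$k$-doubtful} if $\pi_kw_k(z)\le2\max_{l\ne k}\pi_lw_l(z)$ for all $z\in E$. Then $\pi_kw_k\le2\,\err$ on $E$, so $\pi_kQ_k(E)\le2P_e$.

We allow $E$ to involve an additional random \emph{mark}, such as a tie-breaking order, whose conditional law given $z$ is the same in the network and in the test. This does not affect the bounds below, which are pointwise in $z$.

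\begin{lemma}\label{lem:one}
Let $|R|=O(1)$, $V'=V\setminus R$ and $v\in R\cap S_k$. Condition on a good network on $V'$. Let $D\subseteq V'$ be a frame and let $B\subseteq V'$ have size $O(n/\log^2n)$, both independent of the edges at $v$. If $E$ is $k$-doubtful, then
$$\Pp(Z_v(D)\in E)=Q_k(E)+o(P_e).$$
Moreover, each of the following events meets $\{Z_v(D)\in E\}$ with probability $o(P_e)$:
\begin{enumerate}
\item[(a)] $v$ has a neighbour in $B$;
\item[(b)] $T_k(v)\ge4\tau$, where $T_k(v)$ is computed from the edges to $V'$;
\item[(c)] for some $j$, two neighbours of $v$, not both in $C_j(D)$, lie in the same component of the graph on $S_j\cap V'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Observations with $|z|>\log^2n$ have total probability $n^{-\omega(1)}$, in the network and in every test considered here, so we ignore them. Call $C_j(D)$ and $(S_j\cap D)\setminus C_j(D)$ the \emph{cells}. After $B$ is removed, their sizes are within $O(n/\log^2n)$ of $s_j$ and $s_j'$. Writing out the binomial probabilities, with $s^\pm$ as in Lemma~\ref{lem:stable}, gives uniformly in $z$
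$$(1-o(1))\,w_k(z)\nu_{s^-}(z)\le\Pp\big(Z_v(D)=z,\ \text{no neighbour in }B\big)\le(1+o(1))\,w_k(z)\nu_{s^+}(z).$$
We have $\nu_{s^-}\le\nu_s\le\nu_{s^+}$, and by Lemma~\ref{lem:stable},
$$\sum_{z\in E}w_k(\nu_{s^+}-\nu_{s^-})\le\frac2{\pi_k}\big(\Risk(s^+)-\Risk(s^-)\big)=o(P_e).$$
So $\Pp(Z_v(D)\in E,\text{ no neighbour in }B)=Q_k(E)+o(P_e)$. Taking $B=\emptyset$ gives the main claim, and subtracting gives (a).

(b) In regime I we have $1-\theta_j\le\log^{-2}n$, so by (a) we may assume that all neighbours of $v$ in $V'$ lie in cores. A $k$-doubtful $z$ with $w_k(z)>0$ has $f_l=1$ for some $l\ne k$. Then $T_k(v)=0$.

In regimes II and III, by (a) we may assume that all neighbours in $V'$ lie in $D$. Then $T_k(v)$ is a function of $z$. Apply the main claim to $E'=E\cap\{T_k\ge4\tau\}$, and note that
$$Q_k(E')\le C\sum_{l\ne k}Q_l(T_k\ge4\tau)=n^{-\omega(1)}$$
by the tail bound used for Lemma~\ref{lem:good}(a).

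(c) By (a), we may assume that $v$ has no neighbour in $V'\setminus D$, in any $C_j(D)\triangle C_j(V')$, or in any cell of size below $n/\log^2n$. The two neighbours must then lie in the cell $(S_j\cap D)\setminus C_j(D)$, and in a component of size $O(\delta n)$. Given $Z_v(D)$, the neighbours in this cell form a uniform subset of it, of size at most $\log^2n$. So the conditional probability of the event is $O(\delta\log^6n)=o(1)$.
\end{proof}

\subsection{Many nodes}
Let $D^*=V\setminus W_4(V)$. Say that $v$ is \emph{counted for $E$} if $v\in W_4(V)$, $v$ has no neighbour in $W_5(V)$, and $Z_v(D^*)\in E$. Counted nodes are pairwise nonadjacent, and all their neighbours lie in $D^*$.

A counted node $v$ is \emph{clean} if, for every $j$, two of its neighbours lie in the same component of the graph on $S_j\setminus\{v\}$ only when both lie in $C_j(D^*)$. For $R\subseteq V$, put $D^R=V\setminus(R\cup W_4(V\setminus R))$.

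\begin{lemma}\label{lem:poisson}
Take a bounded number of pairs $(k_i,E_i)$, where $E_i$ is $k_i$-doubtful and sets with the same $k_i$ are disjoint. Let $N_i$ be the number of nodes of $S_{k_i}$ counted for $E_i$.

The vector $(N_i)$ is within $o(1)$ in total variation of a vector of independent Poisson variables with means $\lambda_i=n\pi_{k_i}Q_{k_i}(E_i)$. W.h.p.\ all these nodes are clean. For $v\in S_{k_i}$, the events $\{v\text{ is counted for }E_i\}$ and $\{Z_v(D^{\{v\}})\in E_i\}$ differ with probability $o(1/n)$.
\end{lemma}
\begin{proof}
Let $R$ be a set of $r=O(1)$ nodes, and assign to each $v\in R$ one of the sets $E_i$ for its community, written $E_v$. Deleting $R$ changes $T$ only at neighbours of $R$, and there by at most $r\le\tau$.

Suppose that every $v\in R$ is counted for $E_v$. The neighbours of $R$ are outside $W_5(V)$, hence outside $W_4(V\setminus R)$. So $D^*=D^R$, and $Z_v(D^R)\in E_v$ for all $v\in R$.

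Conversely, suppose that $R$ spans no edge, and that every $v\in R$ has $Z_v(D^R)\in E_v$, has $T_{\kappa_v}(v)<4\tau$, and has no neighbour in $W_6(V\setminus R)$. Then the neighbours of $R$ are outside $W_5(V)$. Again $D^*=D^R$, and every $v\in R$ is counted.

Given the network on $V\setminus R$, the edges from different nodes of $R$ to $V\setminus R$ are independent. Independently of all these, $R$ spans no edge w.h.p. Lemmas~\ref{lem:good} and~\ref{lem:one}(a,b) now give
$$\Pp(\text{every }v\in R\text{ is counted for }E_v)=\prod_{v\in R}Q_{\kappa_v}(E_v)+o(n^{-r}).$$
Summing over $R$, each joint factorial moment of $(N_i)$ equals the corresponding Poisson moment up to $o(1)$. Since $\lambda_i\le2\Lambda=O(1)$, the first claim follows. The last claim is the case $r=1$ of the two inclusions above. Cleanness follows from Lemma~\ref{lem:one}(c) and a union bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

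Steps 1--3 prove the following lemma, and Step 4 applies it.

\begin{lemma}\label{lem:partial}
Let $V'$ be a fixed set with $|V\setminus V'|\le\zeta n/2$. Using only the network on $V'$, one can compute in expected time $n^{1+o(1)}$ a labelling of a set $D\subseteq V'$ with the following property. With probability $1-o(\zeta)$, $D$ is a frame and the labelling agrees with $\kappa$ on all of $D$, up to a permutation.
\end{lemma}

\subsection{Step 1: Counting paths}
Put
$$J=1000,\quad\eta=\frac1{\sqrt{\log n}},\quad\Delta=\frac{\sqrt{\log n}}{(\log\log n)^2},\quad d=4C_0\sqrt{\log n},\quad\ell=1+\Big\lceil\frac{\log n}{\log\Delta}\Big\rceil .$$
Note that $d^\ell=n^{1+o(1)}$. Independently give each edge the colour $t$ with probability $\eta$, for each $t\in[JK]$, and otherwise leave it uncoloured.

Round $t$ uses the edges of colour $t$ inside a set $U\subseteq V'$ chosen in earlier rounds. Condition on those rounds, and let $F$ be the set of edges with earlier colours. We may assume that $F$ has maximum degree at most $\log^2n$, since all degrees are this small with probability $1-n^{-\omega(1)}$. The pairs outside $F$ carry colour $t$ independently. The probability is $p_t=\eta p/(1-(t-1)\eta p)$ inside communities and the analogous $q_t$ across them.

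In regimes I and II, call a pair \emph{present} if it has colour $t$, and put $\rho=p_t$.

In regime III, discard the group data and, in Steps 1 and 2, use the group $\{\pm1\}$ with $M=2$ and all $g_i=1$. Add artificial edges outside $F$ independently with probability $q_t$. Call a pair present if it carries exactly one of a colour-$t$ edge and an artificial edge. Give it the element $-1$ in the first case and $+1$ in the second, and put $\rho=q_t-p_t$.

In every regime a pair is present with probability at most $d/n$, and $\rho n\ge c\varepsilon\sqrt{\log n}$.

For group elements write $\langle x,x'\rangle=\one\{x=x'\}-1/M$, and let $u_x$ be the finitely supported function $h\mapsto\langle x,h\rangle$. Then $\sum_hu_x(h)u_{x'}(h)=\langle x,x'\rangle$. Fix a root $r\in U$. For $v\in U\setminus\{r\}$, put
$$X_v=\sum_\gamma Y_\gamma\,u_{g_\gamma}.$$
The sum is over self-avoiding paths $\gamma$ of length $\ell$ from $v$ to $r$ in $U$. Here $Y_\gamma$ indicates that all pairs on $\gamma$ are present, and $g_\gamma$ is the ordered product of their elements. Let
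$$m_j=|S_j\cap U|,\qquad m=\max_jm_j,\qquad\mu_j=\rho^\ell m_j^{\ell-1},\qquad\mu=\rho^\ell m^{\ell-1}.$$

\begin{lemma}\label{lem:paths}
If $m\ge0.9\,\pmin n$ and $r\in S_j$, then $\E\big\|X_v-\one\{v\in S_j\}\,\mu_j\,u_{g_vg_r^{-1}}\big\|_2^2\le C\mu^2/\Delta$.
\end{lemma}
\begin{proof}
Replacing each $g_{ii'}$ by $g_i^{-1}g_{ii'}g_{i'}$, we may assume that all $g_i=I$. Let $Y_{ii'}$ indicate that $ii'$ is present. In every regime, for fixed group elements $x,x'$,
\begin{equation}\label{eq:edge}
\E\big[Y_{ii'}\langle xg_{ii'}x',I\rangle\big]=\rho\,\one\{\kappa_i=\kappa_{i'},\ ii'\notin F\}\,\langle xx',I\rangle .
\end{equation}
Let $\tilde\mu$ be $\rho^\ell$ times the number of paths $\gamma$ that stay in one community and avoid $F$. If $v\notin S_j$, this number is $0$. Otherwise it lies between $(m_j-3\log^2n)_+^{\ell-1}$ and $m_j^{\ell-1}$, so $\tilde\mu=\mu_j+O(\mu\log^3n/n)$. By \eqref{eq:edge},
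$$\E\|X_v-\tilde\mu u_I\|_2^2=\sum_{\gamma,\gamma'}\E\big[Y_\gamma Y_{\gamma'}\langle g_\gamma,g_{\gamma'}\rangle\big]-\tilde\mu^2(1-1/M).$$
Pairs $(\gamma,\gamma')$ with no common edge contribute at most $\tilde\mu^2(1-1/M)$. For a pair with $\sigma\ge1$ common edges, apply \eqref{eq:edge} to every other edge, each of which occurs once in $g_\gamma g_{\gamma'}^{-1}$. The term vanishes unless all those edges lie inside communities, and it is at most $\rho^{2(\ell-\sigma)}(d/n)^\sigma$.

Note that $(\rho m)^2/d\ge\Delta$ for large $n$. So the pairs with $\gamma=\gamma'$ contribute at most $d^\ell/n\le\mu^2n\Delta^{-\ell}\le\mu^2/\Delta$.

Now let $\gamma\ne\gamma'$. The common edges form an initial segment at $v$ and a final segment at $r$, both possibly trivial, and $i\ge0$ further segments. Each of the two paths joins these segments by $i+1$ gaps of total length $\ell-\sigma$. The \emph{shape} of the pair records the lengths of all segments and gaps, and the order and orientation of the segments in $\gamma'$.

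For a given shape, the nodes of the segments can be chosen in at most $n^{\sigma+i}$ ways. Each gap stays in the community where it starts, so the gaps of each path can be filled in at most $m^{\ell-\sigma-i-1}$ ways. One shape therefore contributes at most
$$n^id^\sigma(\rho m)^{2(\ell-\sigma)}m^{-2(i+1)}\le\mu^2\Delta^{-\sigma}(n/m^2)^i .$$
For $i=0$ there are $\sigma+1$ shapes with $\sigma$ common edges. For $i\ge1$ there are at most $(\ell+1)^{i+2}\ell^{2i}\,i!\,2^i\le(2\ell)^{6i}$ shapes in all. The total is at most
$$\mu^2\sum_{\sigma\ge1}(\sigma+1)\Delta^{-\sigma}+\mu^2\sum_{i\ge1}\big((2\ell)^6n/m^2\big)^i=O(\mu^2/\Delta).\qedhere$$
\end{proof}

\subsection{Step 2: A rough estimate}
A \emph{run} consists of $K$ consecutive rounds, starting from $U=V'$. Each round does the following.
\begin{enumerate}
\item Sample $\lceil\Delta^{1/4}\rceil$ roots uniformly from $U$. For each root $r$, list all present paths of length $\ell$ from $r$.
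\item For each $r$ and $v$, let $\hat g_v$ be the most frequent product $g_\gamma$, and let $A_v=\max_hX_v(h)$. If more than $d^\ell\log n/n$ paths end at $v$, skip this computation and set $A_v=0$.
\item Let $\bar A_r$ be the $\lceil\pmin n/2\rceil$-th largest $A_v$. Choose the root with the largest $\bar A_r$. Declare $\{v:A_v\ge\bar A_r/2\}$ a community, with elements $\hat g_v$, and remove it from $U$.
\end{enumerate}
Nodes left at the end get arbitrary values, as do all remaining nodes if $U$ becomes too small for a round.

The expected number of paths of length at most $\ell$ from a root is $O(d^\ell)$. Each node not skipped needs $n^{o(1)}$ equality tests. So a run takes expected time $n^{1+o(1)}$.

Suppose that $m\ge0.9\,\pmin n$. Call $v$ \emph{bad} for $r$ if $v=r$, if $v$ is skipped, or if the norm in Lemma~\ref{lem:paths} exceeds $\mu/100$. For $v\ne r$ this has probability $O(1/\Delta)$, by Markov's inequality. So with probability $1-O(\Delta^{-1/4})$, every sampled root has at most $n\Delta^{-1/2}$ bad nodes, and some sampled root lies in a largest community of $U$. Assume this.

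Let $r\in S_j$, and let $v$ not be bad. If $v\notin S_j$, then $|A_v|\le\mu/100$. If $v\in S_j$, then $|A_v-\mu_j(1-1/M)|\le\mu/100$, and $\hat g_v=g_vg_r^{-1}$ provided that $\mu_j>\mu/50$.

Put $\mu'=\mu(1-1/M)\ge\mu/2$. A root in a largest community has $\bar A_r\ge\mu'-\mu/100$, hence so does the chosen root $r\in S_j$. One of its top $\lceil\pmin n/2\rceil$ nodes is not bad, and that node must lie in $S_j$. It follows that
$$\mu_j(1-1/M)\ge\mu'-\mu/50,\qquad\bar A_r\le\mu'+\mu/100 .$$
Thus, apart from bad nodes, the round removes exactly $S_j\cap U$ and assigns $\hat g_v=g_vg_r^{-1}$. Also $m_j\ge0.48\,m$, so $S_j$ is not a community found in an earlier round.

By induction, the assumption on $m$ holds in all $K$ rounds. Given the earlier runs, a run therefore \emph{succeeds} with probability $1-O(\Delta^{-1/4})$. Success means that all but $Kn\Delta^{-1/2}$ nodes get the right community up to a permutation and, in regimes I and II, the right element up to one offset per community.

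\subsection{Step 3: Removing all errors}
Perform $J$ runs. For each run, compute $\hat T_k(u)$ from all edges in $V'$, as $T_k(u)$ was defined but with the estimates in place of $\kappa$ and $g$. Offsets do not affect the counts $\bar n_j$. Give $u$ the label $k$ if $k$ is the only index with $\hat T_k(u)\ge2\tau$, and otherwise leave $u$ unlabelled.

Consider a successful run. The number of coloured edges at $u$ has mean $O(\sqrt{\log n})$. Given all coloured edges, the other pairs are independently edges with probability at most $\max(p,q)$. So the number of uncoloured edges from $u$ to wrongly estimated nodes has mean $O(\Delta^{-1/2}\log n)$. Each of these two counts exceeds $\tau/2$ with probability at most $e^{-c\tau\log\log n}=n^{-\omega(1)}$.

Hence $|\hat T_k(u)-T_k(u)|\le\tau$ for all $u$ and $k$, except with probability $n^{-\omega(1)}$. In a good network, the run then makes no error and labels every node outside $W_6(V')$.

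More than half of the runs succeed, except with probability
$$2^J(C\Delta^{-1/4})^{J/2}+n^{-\omega(1)}=(\log n)^{-J/16+o(1)}=o(\zeta).$$
Choose a reference run that agrees with more than half of the runs, up to permutations, on all but $\pmin n/10$ nodes. Unlabelled nodes count as disagreements. Rename the labels of every run to maximize agreement with the reference. The reference is close to some successful run, so all successful runs now use the same names.

Finally, give a node the label $k$ if more than half of the runs do. No label is wrong, and at most $\zeta n/2$ nodes of $V'$ are unlabelled. This proves Lemma~\ref{lem:partial}.

\subsection{Step 4: The held-out nodes}
Split $V$ into $O(1/\zeta)$ fixed blocks of size at most $\zeta n/2$. For each block $H$, apply Lemma~\ref{lem:partial} to $V\setminus H$, obtaining a labelled set $D_H$. Name its classes so that their sizes are ordered like the $\pi_k$.

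W.h.p.\ all these applications succeed. The names are then correct up to a permutation that preserves $\pi$. Since $\varphi$ breaks ties at random, it is equivariant under such permutations, and we may ignore them in the analysis.

Every edge inside a class of $D_H$ is now exact. Breadth-first search finds the cores $C_j(D_H)$ and the elements $g_u$ on each core up to an offset. So we can compute $Z_v(D_H)$ for $v\in H$, and we give $v$ the label $\varphi(Z_v(D_H))$. At the end, rename the output of each block by matching the labelling of $D_H$ with that of the first block. The total expected time is $O(|\mathcal E|)+n^{1+o(1)}$.

The set $E_k=\{\varphi\ne k\}$ is $k$-doubtful, and $\sum_kn\pi_kQ_k(E_k)=\Lambda$. Let $v\in H\cap S_k$. The frames $D_H$ and $D^{\{v\}}$ do not depend on the edges at $v$. They and their cores differ in $O(\delta n)$ nodes, and $Z_v(D_H)=Z_v(D^{\{v\}})$ unless $v$ is adjacent to one of these nodes.

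Apply Lemma~\ref{lem:one}(a) to both frames, and then the last claim of Lemma~\ref{lem:poisson}. On the event that the application for $H$ succeeds, the events ``$v$ is misclassified'' and ``$v$ is counted for $E_k$'' differ with probability $o(1/n)$. So w.h.p.\ the misclassified nodes are exactly the counted ones. By Lemma~\ref{lem:poisson}, there are none with probability $e^{-\Lambda}+o(1)$. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We first compute the effect of relabelling clean counted nodes. For $\sigma\in\mathbb N^K$, put
$$L_l(z;\sigma)=f_l\,p^{n_l}(1-p)^{\sigma_l-n_l}\prod_{j\ne l}q^{n_j}(1-q)^{\sigma_j-n_j}\chi\big((x_j-1)_+,f_j\big).$$
If $|z|\le\log^2n$ and $\sigma_j=n\pi_j+O(n^{2/3})$, then uniformly
\begin{equation}\label{eq:Lw}
L_l(z;\sigma)=(1+o(1))\,w_l(z).
\end{equation}

\begin{lemma}\label{lem:switch}
Let $R$ consist of one clean counted node, or of two such nodes in different communities, and let $\sigma_j=|S_j\setminus R|$. Keep $\kappa$ fixed outside $R$. The likelihood of an assignment of distinct labels $(l_v)_{v\in R}$, with $g$ integrated out, is proportional to $\prod_{v\in R}L_{l_v}(Z_v(D^*);\sigma)$.
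\end{lemma}
\begin{proof}
Condition on $\kappa$ and on the network outside $R$. On each component of each $S_j\setminus R$, fix a solution $\tilde g$ of the edge equations. The true elements differ from $\tilde g$ by independent uniform offsets, one per component.

Consider the values $g_{vu}\tilde g_u$ for the neighbours $u\in S_j$ of $v\in R$. If $l_v=j$, they are constant on each component, with independent uniform values on different components. If $l_v\ne j$, they are independent and uniform. They are then constant on each component with probability $M^{-e_j}$, where $e_j$ is the number of neighbours minus the number of components that contain them. If this probability is positive, then conditionally on being constant on components they have the same law as when $l_v=j$. As the labels $l_v$ are distinct, these families of values are independent over all $v$ and $j$.

So the neighbourhoods, together with the indicators of being constant on components, form a sufficient statistic. Its likelihood is the stated product, with $e_j$ in place of $(x_j-1)_+$ and these indicators in place of $f_j$. A non-edge inside $R$ contributes the same factor to every assignment. For a clean node, $e_j=(x_j-1)_+$ and the indicator equals $f_j$, because the graph on $S_j\setminus R$ lies between those on $S_j\cap D^*$ and on $S_j\setminus\{v\}$.
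\end{proof}

\subsection{Case 1: The independent model}
Reveal the labels of the first $\lceil\sqrt n\rceil$ nodes. W.h.p.\ they include every community, which removes the ambiguity of permutations. So $\Opt$ is at most $o(1)$ plus the probability that $\kappa$ is the lexicographically first maximizer of the posterior given this information.

Let $\varphi_\sigma(z)$ be the smallest $l$ that maximizes $\pi_lL_l(z;\sigma)$. Let $\sigma_j=|S_j|$, and obtain $\sigma^k$ from $\sigma$ by subtracting $1$ from $\sigma_k$. We claim that w.h.p.
\begin{equation}\label{eq:sizes}
\varphi_{\sigma^k}(z)=\varphi_\sigma(z)\quad\text{for all }k\text{ and all }|z|\le\log^2n.
\end{equation}
A ratio $L_l/L_{l'}$ depends on $\sigma$ only through the factor $\big(\frac{1-p}{1-q}\big)^{\sigma_l-\sigma_{l'}}$. So for given $z,l,l'$, the comparison can change for at most three values of $\sigma_l-\sigma_{l'}$. Each value has probability $O(n^{-1/2})$, and there are only polylogarithmically many $z$. This proves the claim.

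Fix a regular $\kappa$ satisfying \eqref{eq:sizes}, and let $E_k=\{|z|\le\log^2n,\ \varphi_\sigma(z)\ne k\}$. This set is $k$-doubtful by \eqref{eq:Lw}. No rule has smaller error than $\varphi$, so $\sum_kn\pi_kQ_k(E_k)\ge\Lambda-o(1)$.

By Lemma~\ref{lem:poisson}, with probability at least $1-e^{-\Lambda}-o(1)$ some $v\in S_k$ is clean and counted for $E_k$, for some $k$. W.h.p.\ no revealed node is counted, since each is counted with probability $O(1/n)$. By Lemma~\ref{lem:switch} and \eqref{eq:sizes}, relabelling $v$ either raises the posterior, or preserves it and gives an earlier labelling. Hence $\Opt\le e^{-\Lambda}+o(1)$.

\subsection{Case 2: The balanced model}
When $\sigma_1=\sigma_2$, the comparison of $L_1$ and $L_2$ does not otherwise depend on $\sigma$. With such a $\sigma$, put
$$E_1=\{|z|\le\log^2n,\ L_2\ge L_1\},\qquad E_2=\{|z|\le\log^2n,\ L_1\ge L_2\}.$$
These sets are $1$-doubtful and $2$-doubtful respectively. The rule that maximizes $L_l$ with all $\sigma_j$ equal errs with probability at least $P_e$. By symmetry, $(K-1)Q_1(E_1)\ge(1-o(1))P_e$. So the counts $N_1,N_2$ of Lemma~\ref{lem:poisson} are asymptotically independent Poisson variables with means at least $\Lambda/K^2$.

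By Lemma~\ref{lem:switch}, w.h.p.\ exchanging any counted node of $S_1$ with any counted node of $S_2$ does not lower the likelihood. This gives $N_1N_2$ other balanced partitions that are at least as likely as the truth. An optimal estimator picks a most likely partition uniformly at random. Given the network and $\kappa$, it is right with probability at most $1/(1+N_1N_2)$. Taking expectations completes the proof. \qed

\section{Proof of Theorem~\ref{thm:group}}\label{sec:group}

We use the theorem of Erd\H{o}s and R\'enyi~\cite{ER}: $G(m,p)$ is connected w.h.p.\ if $mp-\log m\to\infty$, and is disconnected with probability bounded away from zero if $mp-\log m$ is bounded above.

Under \eqref{eq:group}, Theorem~\ref{thm:upper} recovers the communities and each of them is connected, w.h.p. Breadth-first search then recovers the group elements.

Conversely, suppose that a deterministic estimator $\hat g$ succeeds w.h.p. If a community is disconnected, the relative offset of two of its components is uniform given $\kappa$ and the network, so $\hat g$ fails with conditional probability at least $1/2$. This forces $n\pmin p-\log n\to\infty$.

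Suppose that $\Lambda\ge\lambda>0$ along a subsequence. Scaling $(p,q)$ up, we may assume that $\Lambda=\lambda$. Since $\varphi$ errs with probability $P_e$, there are $k\ne l$ with $Q_k(\pi_lw_l\ge\pi_kw_k)\ge c/n$, where $c$ now depends on $\lambda$. The part of this set with $x_l=0$ has $Q_k$-measure at most $CQ_l(x_l=0)=Ce^{-\theta_l\alpha_l}=o(1/n)$. So the $k$-doubtful set
$$E=\{|z|\le\log^2n,\ \pi_lw_l\ge\pi_kw_k>0,\ x_l\ge1\}$$
has $Q_k(E)\ge c/(2n)$.

For $v\in S_k$ with observation in $E$, the neighbours $u$ in the core of $S_l$ agree on $\xi_v=g_v^{-1}g_{vu}g_u$. This element is uniform given the observation. Split $\G$ into two parts of measure at least $1/3$, and use the part containing $\xi_v$ as a mark. By Lemma~\ref{lem:poisson}, with probability bounded away from zero, $S_k$ contains two clean counted nodes with different values of $\xi$. In the balanced model we also require two such nodes in $S_l$, with the roles of $k$ and $l$ exchanged.

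Say that $\hat g$ \emph{violates} an edge $ij$ if $g_{ij}\ne\hat g_i\hat g_j^{-1}$. If $\hat g_i=g_ih_{\kappa_i}$ for all $i$, then the edges from $v$ to the core of $S_l$ are violated unless $\xi_v=h_kh_l^{-1}$. So one of our two nodes has a violated edge to $S_l$. Move it to $S_l$. In the balanced model, also move a node of $S_l$, chosen in the same way, to $S_k$.

By Lemma~\ref{lem:switch} and \eqref{eq:Lw}, the new labelling $\kappa'$ has at least half the posterior probability of $\kappa$. The violated edges inside the communities of $\kappa'$ form one nonempty star at each moved node. Hence $\hat g$ fails when the truth is $\kappa'$, and for a given network each $\kappa'$ arises from at most $4K$ labellings $\kappa$.

This construction is possible with probability at least some $c'>0$. Summing the posterior over the labellings $\kappa'$ shows that $\hat g$ fails with probability at least $c'/(8K)$, a contradiction. \qed

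\appendix

\section{The giant component after deleting nodes}\label{app:giant}

We prove Lemma~\ref{lem:good}(c) by the standard exploration process; see~\cite{AlS}. Fix $j$ and a frame $D$. Write $N=n\pi_j$, $\alpha=\alpha_j$ and $\theta=\theta_j$, and note that $|S_j\cap D|=N+O(\zeta n)$.

Let $\Phi(x)=1-x-e^{-\alpha x}$, a concave function that vanishes at $0$ and $\theta$. For $0<x<1$,
$$\Phi(x)=(1-x)\big(1-e^{-x(\alpha-\psi(x))}\big),\qquad\psi(x)=-\frac{\log(1-x)}x=1+\frac x2+\frac{x^2}3+\cdots .$$
Here $\psi'\ge1/2$ and $\psi(\theta)\ge\alpha$, with equality if $\theta>0$. Hence $\Phi\ge\delta^3/3$ on $[\delta,\theta-\delta]$. If $\theta+\delta\le1$, then $\Phi(\theta+\delta/2)\le-\delta^3/16$, and by concavity the same bound holds for all larger arguments.

Explore the graph on $S_j\cap D$ one node per step, starting from a new node whenever no discovered node is waiting. Give the nodes independent geometric times with parameter $p$. A node that is still undiscovered at its time is joined to the node explored at that step. Let $\Gamma_t$ be the number of times that are at most $t$. Then $\E\Gamma_t-t=N\Phi(t/N)+O(\zeta n)$. By Hoeffding's inequality, with probability $1-e^{-c\delta^6n}$,
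$$|\Gamma_t-t-N\Phi(t/N)|\le\delta^3N/20\quad\text{for all }t\le|S_j\cap D|.$$

On this event, $\Gamma_t>t$ for $\delta N\le t\le(\theta-\delta)N$, so some discovered node is waiting throughout this period. Thus some component has at least $(\theta-2\delta)N-1$ nodes.

Next, start the exploration from two given nodes. If the union of their components has $t$ nodes, then $t\le\Gamma_t+2$. On the same event this forces $t\le(\theta+2\delta)N$, a bound that is trivial when $\theta+\delta>1$. A union bound over the two nodes shows that the two largest components have total size at most $(\theta+2\delta)N$.

These two bounds give the claim for $D$. There are $e^{O(\zeta n\log\log n)}$ frames, and $\zeta\log\log n=o(\delta^6)$, so a union bound over $D$ finishes the proof. \qed

\section{Evaluation of $\Lambda$}\label{app:eval}

Let $O_{kl}=\sum_z\min\{Q_k(z),Q_l(z)\}$. Since $\err(z)$ is between $1$ and $K-1$ times the second largest $\pi_kw_k(z)$, we have $P_e\asymp\max_{k\ne l}O_{kl}$. Only observations with $f_k=f_l=1$ contribute to $O_{kl}$, and the coordinates $j\notin\{k,l\}$ sum out. Put $t_j=\sqrt{\alpha_j\beta_j}$ and
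$$c_j(x,y)=e^{-(\alpha_j+\beta_j)/2}\,\frac{(\theta_jt_j)^x\,((1-\theta_j)t_j)^y}{x!\,y!}\,M^{-(x-1)_+/2}.$$
Bounding the minimum by the geometric mean gives
\begin{equation}\label{eq:bhat}
O_{kl}\le\prod_{j\in\{k,l\}}\sum_{x,y}c_j(x,y)\le\prod_{j\in\{k,l\}}(1+t_j)\exp\Big(-\frac{\alpha_j+\beta_j}2+t_j\Big(1-\theta_j+\frac{\theta_j}{\sqrt M}\Big)\Big).
\end{equation}

\begin{proof}[Proof of \eqref{eq:range}]
The lower bound comes from the observation with $|z|=0$. If $\theta_j\ge1/2$, the exponent in \eqref{eq:bhat} is at most $-0.07(\alpha_j+\beta_j)$, because $M\ge2$. If $\theta_j<1/2$, then $\alpha_j<2$ and $t_j\le\sqrt{2\beta_j}$. In both cases the $j$-th factor is at most $Ce^{-(\alpha_j+\beta_j)/20}$, which gives the upper bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
(i) The upper bound is \eqref{eq:bhat}. For the lower bound, consider the observations in which communities $1$ and $2$ both show $(x,y,1)$. They have probability $c_1(x,y)^2$ under both $Q_1$ and $Q_2$. Take $x=\lfloor\theta t_1/\sqrt M\rfloor$ and $y=\lfloor(1-\theta)t_1\rfloor$, and apply Stirling's formula.

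In (ii) and (iii), $1-\theta_j\le n^{-c}$ for some $c>0$. By Lemma~\ref{lem:stable} we may set $\theta_j=1$ at the cost of a factor $1+o(1)$ in $P_e$. Then
\begin{equation}\label{eq:overlap}
O_{kl}=\sum_{x,x'\ge0}\frac1{x!\,x'!}\min\Big\{e^{-\alpha_k-\beta_l}\frac{\alpha_k^x\beta_l^{x'}}{M^{(x'-1)_+}},\ e^{-\beta_k-\alpha_l}\frac{\beta_k^x\alpha_l^{x'}}{M^{(x-1)_+}}\Big\}.
\end{equation}

(ii) First let $M$ be fixed and finite. Only terms with $x,x'=O(\log n)$ matter. At $(x,x')=(\xi,\xi')\log n$, Stirling's formula shows that the term equals $n^{-\max\{F_1,F_2\}+o(1)}$, where
\begin{align*}
F_1&=\pi_ka+\pi_lb+\xi\log\frac{\xi}{e\pi_ka}+\xi'\log\frac{M\xi'}{e\pi_lb},\\
F_2&=\pi_kb+\pi_la+\xi\log\frac{M\xi}{e\pi_kb}+\xi'\log\frac{\xi'}{e\pi_la}.
\end{align*}
Both functions are convex. By the minimax theorem,
$$\min_{\xi,\xi'}\max\{F_1,F_2\}=\max_{0\le t\le1}\min_{\xi,\xi'}\big(tF_1+(1-t)F_2\big),$$
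and the inner minimum is the expression in the definition of $\mathcal I$.

Now let $M\to\infty$. The sum \eqref{eq:overlap} decreases in $M$, so the case of an arbitrarily large fixed order gives the upper bound. The term $x=x'=0$ gives the matching lower bound.

(iii) For fixed finite $M$, let $X,X'$ be independent Poisson variables with mean $\sqrt{\alpha\beta/M}\asymp\log n$, and let $\omega=|\log(aM/b)|$. Then \eqref{eq:overlap} gives
$$O_{12}\asymp e^{-\alpha-\beta+2\sqrt{\alpha\beta/M}}\;\E\,e^{-\omega|X-X'|/2}.$$
By the local limit theorem, the expectation has order $1/(1+\omega\sqrt{\log n})$. For $M=\infty$, only $x,x'\le1$ contribute, and $O_{12}=e^{-\alpha-\beta}(1+2\min\{\alpha,\beta\}+\alpha\beta)$.
\end{proof}

Finally, take $K=2$, equal proportions and constants with $b=Ma$. Then \eqref{eq:overlap} equals $(1+o(1))Me^{\alpha-\beta}$, and $P_e=O_{12}/2$. On the curve \eqref{eq:FZ} we have $\beta-\alpha=\log n$, so $\Lambda\to M/2$, as stated in Section~\ref{sec:main}.

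\end{document}
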